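# Degenerate doublets and the low-frequency orbital magnetization of strongly localized electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dissipative orbital response of strongly localized electrons is obtained at low frequencies, to all orders in the overlap integrals. For a lattice with random site energies and random overlaps it is proved that the phononless absorption obeys $\mathrm{Im}\,\chi\simeq\alpha\omega^2$, with an error bound that is uniform in the size of the sample. The coefficient $\alpha$ is finite and positive, and is given exactly by the mean square moment of accidentally degenerate doublets. It follows that the transverse conductivity at a small nonzero wave vector is linear in the frequency. Within the one-phonon rate equations, the same doublets give a phonon-assisted moment which exceeds the existing bulk estimate by a factor $T^{-2}$, up to logarithms.

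## I. INTRODUCTION

A localized electron responds to a magnetic field by going around a loop. This idea underlies Holstein's theory of the Hall effect in the hopping regime [1] and the theory of the equilibrium ring currents in that regime [2]. The response to a time-dependent flux was treated by Galperin and Entin-Wohlman [3]. Working to second order in the overlaps, they assigned an admittance to each bond and solved the resulting circuit for three sites. They then counted the triangles whose three site energies lie within $T$ of the Fermi level, and estimated the bulk moment as

$$M_{\rm bulk}\propto i\omega\,v^2\,T^2\,{\cal D}(T)\ln^8(J_0/T).\tag{1}$$

Here $v$ is the electron-phonon coupling, $\cal D$ is the phonon density of states, and $J_0$ is the bare overlap.

More is known about the electric response. Resonant pairs lead to Mott's conductivity $\omega^2\ln^{d+1}(1/\omega)$ [4], and an upper bound with one additional logarithm was proved for its frequency average in Ref. [5]. For the local currents that make up a magnetic moment, Minami's inequality [6] gives only $\mathrm{Im}\,\chi=O(\omega)$ on average. In an isolated metallic grain, random-matrix level repulsion supplies a further power of $\omega$ [7]. Rare close levels are also known to govern large values of the static susceptibility of finite samples [8,9]. In a bulk insulator, however, the level statistics are Poissonian [6], and with nonrandom overlaps the two-level density need not even be bounded [10]. We know of no earlier determination of the low-frequency magnetic law of an insulator.

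This paper determines that law. Strongly coupled sites can have a degenerate doublet at the Fermi level even when their site energies are far from it. Such a degeneracy requires three conditions [11], as does the placing of three site energies near the Fermi level. But the current in the doublet is set by the overlaps, rather than by $T$ or $\omega$. These configurations are missed by an expansion in the overlaps, and they give the entire leading term of the phononless absorption.

Section II defines the model and states the result. In Sec. III we derive an exact formula for the correlation of the bond currents and take its low-frequency limit. Section IV treats the bulk moment, the three-site cluster, and the coupling to phonons. Section V contains concluding remarks, and three estimates are proved in the Appendix.

## II. MAGNETIC ABSORPTION OF LOCALIZED ELECTRONS

Let $\Lambda$ be a finite subset of $\mathbb Z^d$, $d\ge2$. Every two sites at distance at most $R$, with $R\ge1$, form a bond $b=(x,y)$, taken with a fixed orientation. The Hamiltonian is

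$$H=\sum_x\epsilon_x|x\rangle\langle x|+\sum_bJ_b\big(|x\rangle\langle y|+|y\rangle\langle x|\big).\tag{2}$$

All the $\epsilon_x$ and $J_b$ are real and independent. The density of $J_b$ depends only on the bond vector, and that of $\epsilon_x$ is $g(\epsilon)=W^{-1}g_0(\epsilon/W)$. All densities are Lipschitz continuous and compactly supported. Energies are measured from the Fermi level, and $g_0(0)>0$. We set $\hbar$, $k_B$, the electron charge and the speed of light equal to one.

Strong localization means that $W$ is large. The Aizenman–Molchanov bound [12] then holds for the resolvent $G=(E-H)^{-1}$ of every finite set, at every real $E$:

$$\big\langle|G(x,y;E)|^{1/2}\big\rangle\le\big(C_0W^{-1/2}\big)^{1+|x-y|/R}\le Ce^{-\kappa|x-y|},\tag{3}$$

where $C_0$ does not depend on $W$, and $\kappa>0$. Angular brackets denote the disorder average. Below, $C$ and $c$ are positive constants that may depend on the model, but not on $\Lambda$, the bonds, the energies, $\omega$ or $T$.

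For an ordered pair of real normalized eigenfunctions $\psi_1,\psi_2$, put

$$w_b=\psi_1(x)\psi_2(y)-\psi_1(y)\psi_2(x),\qquad I_b=J_bw_b .\tag{4}$$

Lagrange's identity gives $\sum_bw_b^2\le1$. For a function $F$ of the pair, define

$${\cal R}[F](E_1,E_2)=\Big\langle\sum_{n\ne n'}F\,\delta(E_1-E_n)\,\delta(E_2-E_{n'})\Big\rangle .$$

A vector potential multiplies $J_b|x\rangle\langle y|$ by $e^{i\phi(t)A_b}$, with $\phi=\phi_0\cos\omega t$. By the Kubo formula the absorbed power is $\omega K_A\phi_0^2/2$, where

$$K_A(\omega)=\pi\int dE_1\,[f(E_1)-f(E_1+\omega)]\;{\cal R}\Big[\Big(\sum_bA_bI_b\Big)^2\Big](E_1,E_1+\omega)\tag{5}$$

and $f$ is the Fermi function. For a uniform field normal to the $(1,2)$ plane we take $A_b=\bar x_bd_b$. Here $\bar x_b$ is the first coordinate of the midpoint of the bond, and $d_b$ is the second component of the bond vector. Then $\mathrm{Im}\,\chi=K_A/|\Lambda|$.

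Now consider the parameter values for which $E$ is an eigenvalue of multiplicity exactly two and some $w_b$ is nonzero, $\psi_1,\psi_2$ being an orthonormal basis of the doublet. A change of the parameters changes the matrix $H_{ij}=\langle\psi_i|H|\psi_j\rangle$ linearly. The Jacobian of $(H_{11},H_{22},H_{12})$ with respect to $(\epsilon_x,\epsilon_y,J_b)$ is $\pm w_b^3$. These parameter values therefore form a manifold of codimension three, which carries the measure

$$d\nu_E=\delta(H_{11}-E)\,\delta(H_{22}-E)\,\delta(H_{12})\,dP .\tag{6}$$

Here $P$ is the distribution of the parameters, and the delta functions stand for the surface measure divided by the normal Jacobian. An orthogonal change of the basis has unit Jacobian, so $\nu_E$ does not depend on the basis. It is a density of degeneracies in the sense of Ref. [11].

In a degenerate doublet the $I_b$ are proportional to the bond currents of the stationary state $\psi_1+i\psi_2$, and they are conserved at each site. Hence $\sum_bA_bI_b$ is gauge invariant. For the uniform field it is the moment of the doublet,

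$$m=\sum_b\bar x_bd_bI_b .$$

**Theorem.** *Let $W$ be sufficiently large. There is $\gamma>0$ such that, for every finite $\Lambda$, every real $A$, every $T\ge0$ and almost every $0<\omega<1$,*

$$\Big|K_A(\omega)-\pi^2\omega^2\int dE\,(-f')\int d\nu_E\Big(\sum_bA_bI_b\Big)^2\Big|\le C\omega^{2+\gamma}\sum_bA_b^2 .\tag{7}$$

*Moreover, the quantity*

$$\alpha_\Lambda=\frac{\pi^2}{|\Lambda|}\int dE\,(-f')\int d\nu_E\,m^2\tag{8}$$

*converges, along increasing cubes, to a limit $\alpha$ with $0<\alpha<\infty$.*

Equation (7) is proved in Sec. III, and the statement about $\alpha$ in Sec. IV.

## III. THE CORRELATION OF THE BOND CURRENTS

### Averaging over one bond

Fix $b=(x,y)$, and let $X$ be the $2\times2$ block of $H$ on its two sites. The three entries of $X$ have a Lipschitz joint density $\rho_b(X)$. Let $H'$ be the Hamiltonian of the remaining sites, $G'$ its resolvent, and $B$ the matrix coupling them to the block. For $u\in\mathbb R^2$ define

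$$\Phi(E)u=\big(u,\;G'(E)B^Tu\big),\qquad S(E)=E-BG'(E)B^T,\qquad N(E)=\Phi^T\Phi\ge1 .$$

None of these depends on $X$. The rows of $\Phi$ are two-component vectors $\Phi_z$, and $\wedge$ will denote the determinant of two such vectors. Write $S_i=S(E_i)$ and $\omega=E_2-E_1>0$. Direct substitution and the resolvent identity give

$$(E-H)\Phi u=\big((S-X)u,\,0\big),\qquad D\equiv S_2-S_1=\omega\,\Phi(E_1)^T\Phi(E_2).\tag{9}$$

In particular $dS/dE=N$.

A level whose eigenfunction does not vanish on $b$ moves with $\epsilon_x$ or $\epsilon_y$, so it belongs to the spectrum of $H'$ only for a null set of $X$. A degenerate level outside that spectrum requires $X=S(E)$, which is again a null set. We may therefore assume that at the level $E_i$ the matrix $S_i-X$ has one nonzero eigenvalue $\lambda_i$ and a unit null vector $\hat u_i$.

The normalized eigenfunction is $\Phi\hat u_i/(\hat u_i^TN\hat u_i)^{1/2}$, and the derivative of $\det(S-X)$ with respect to $E$ is $\lambda_i\hat u_i^TN\hat u_i$. The normalization factors thus cancel when the delta functions of the energies are converted into delta functions of the determinants. What remains of $w_b^2$ is

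$$|\lambda_1\lambda_2|\,(\hat u_1\wedge\hat u_2)^2=|\det D|,\tag{10}$$

where the equality holds because $D$ is the difference of the two rank-one matrices $S_i-X$. We arrive at the exact formula

$${\cal R}[w_b^2F]=\Big\langle\int\rho_bF\,d\tau\Big\rangle,\qquad d\tau=|\det D|\;\delta\big(\det(X-S_1)\big)\,\delta\big(\det(X-S_2)\big)\,dX .\tag{11}$$

The measure $d\tau$ lives on a conic. Under a congruence $X\to UXU^T$ it is multiplied by $|\det U|$, so it suffices to evaluate it for $D=\mathrm{diag}(1,\pm1)$. For $D>0$ one finds the ellipse

$$X=S_1+D^{1/2}n_\theta n_\theta^TD^{1/2},\qquad d\tau=\sqrt{\det D}\;d\theta,\qquad 0\le\theta<\pi,\tag{12}$$

with $n_\theta=(\cos\theta,\sin\theta)$. On it $\hat u_1\propto D^{-1/2}n_{\theta+\pi/2}$ and $\hat u_2\propto D^{-1/2}n_\theta$. The case $D<0$ follows by exchanging $S_1$ and $S_2$.

For $\det D<0$ write $D=kk'^T+k'k^T$ with $|k|=|k'|$. The conic is then the hyperbola

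$$X=\tfrac12(S_1+S_2)\pm\tfrac12\big(e^tkk^T+e^{-t}k'k'^T\big),\qquad d\tau=\tfrac12\sqrt{|\det D|}\;dt .\tag{13}$$

The measure $\nu_E$ has a similar representation. Suppose that $E$ is exactly double and $w_b\neq0$. Then $E$ is not an eigenvalue of $H'$: a corresponding eigenvector would be annihilated by $B$, and would give a third eigenfunction of $H$. By Eq. (9), this part of the manifold is therefore the graph $X=S(E)$. The columns of $\Phi N^{-1/2}$ are an orthonormal basis of the doublet, so $w_b^2=1/\det N$. Using the Jacobian $|w_b|^3$, we obtain

$$\int d\nu_E\,w_b^2F=\big\langle\rho_b(S)\sqrt{\det N}\;F\big\rangle .\tag{14}$$

### The low-frequency limit

For small $\omega$ one expects $D\simeq\omega N$, which turns Eq. (11) into $\pi\omega$ times Eq. (14). The difficulty is that $\Phi$ and $S$ have poles at the levels of $H'$, and these become dense in a large sample. To control them, put

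$$h(X)=\det(1+X^2)^{-1/2},\qquad Y(E)=h(S)\sqrt{\det N},\qquad \Delta=|\det D|\,h(S_1)h(S_2).$$

The Appendix proves the following estimates, in which $0<a\le\frac12$ and $\ell$ is the distance between the bonds $b$ and $b'$:

$$\int\rho_b\,d\tau\le C_a\Delta^{(1-a)/2},\qquad \Delta\le\min\{C,\;\omega^2Y(E_1)Y(E_2)\},\tag{15}$$

$$\langle Y^{3/2}\rangle\le C,\tag{16}$$

$${\cal R}\big[|I_bI_{b'}|\big]\le Ce^{-c\ell}.\tag{17}$$

Let $b'=(x',y')$ and $r=w_{b'}/w_b$. For $K\ge1$, let $[r]_K$ be the point of $[-K,K]$ nearest to $r$. We first show that, for $F=1$ or $F=J_bJ_{b'}[r]_K$ and for any $E\in[E_1,E_2]$,

$$\Big|\omega^{-1}{\cal R}[w_b^2F]-\pi\int d\nu_E\,w_b^2F\Big|\le CK\omega^{1/240}.\tag{18}$$

Equations (14)–(16) bound both terms when $\omega$ is not small, so only small $\omega$ need be considered. With Hilbert–Schmidt norms, let

$$Z=\|\Phi(E)\|+\omega^{-1}\sum_{i=1,2}\|\Phi(E_i)-\Phi(E)\| .$$

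The last terms are bounded by $\|G'(E_i)G'(E)B^T\|$. Bound each norm by the sum of the moduli of the matrix elements, and use the Schwarz inequality and Eq. (3). This gives $\langle Z^{1/4}\rangle\le C$. The event $Z>\omega^{-1/10}$ therefore has probability at most $C\omega^{1/40}$.

Suppose first that $Z\le\omega^{-1/10}$. Then $1\le N\le Z^2$ and $D/\omega=N+O(\omega Z^2)$, so that $D>0$ and Eq. (12) applies. On the ellipse,

$$X=S(E)+O(\omega Z^2),\qquad \sqrt{\det D}=\omega\sqrt{\det N}\,\big[1+O(\omega Z^2)\big],\qquad |\hat u_1\wedge\hat u_2|\ge c/Z .$$

The ratio $r$ is

$$r=\frac{(\Phi_{x'}(E_1)\hat u_1)(\Phi_{y'}(E_2)\hat u_2)-(\Phi_{y'}(E_1)\hat u_1)(\Phi_{x'}(E_2)\hat u_2)}{\hat u_1\wedge\hat u_2}.\tag{19}$$

Replacing both energies by $E$ changes it by $O(\omega Z^3)$ and yields $\Phi_{x'}\wedge\Phi_{y'}$, which is the value of $r$ in the degenerate doublet. The functions $\rho_b$ and $J_b\rho_b$ are Lipschitz, and $\sqrt{\det N}\le Z^2$. Hence this case contributes at most $CK\omega Z^5\le CK\omega^{1/2}$ to Eq. (18).

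On the event $Z>\omega^{-1/10}$ we bound the two terms separately. Since $\rho_b\le Ch$, Eqs. (14) and (15) bound their integrands by $CK\omega^{-a}[1+Y(E_1)+Y(E_2)]$ and $CKY(E)$. By Hölder's inequality and Eq. (16), they contribute at most $CK\omega^{-a}\omega^{1/120}$. The choice $a=1/240$ proves Eq. (18).

We next remove the truncation. The case $F=1$ gives ${\cal R}[w_{b'}^2]\le C\omega$, and Eqs. (14) and (16) give $\int d\nu_E\,w_{b'}^2\le C$. Since

$$w_b^2\,\big|r-[r]_K\big|\le w_{b'}^2/K,$$

the truncation changes each term of Eq. (18) by at most $C/K$. Taking $K=\omega^{-1/480}$, we find for almost all $E_1,E_2$

$$\big|{\cal R}[I_bI_{b'}]-\pi\omega\,c_{bb'}(E)\big|\le C\omega^{1+1/480},\qquad c_{bb'}(E)=\int d\nu_E\,I_bI_{b'} .\tag{20}$$

Combining Eqs. (17) and (20) at a frequency that is exponentially small in $\ell$, with a sufficiently small rate, shows that

$$|c_{bb'}(E)|\le Ce^{-c\ell}.\tag{21}$$

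The left side of Eq. (20) is thus also bounded by $Ce^{-c\ell}$. Its sum over $b'$ is at most $C\omega^{1+1/480}(1+|\ln\omega|)^d\le C\omega^{1+\gamma}$, with $\gamma=1/500$. Using $2|A_bA_{b'}|\le A_b^2+A_{b'}^2$, we get

$$\Big|{\cal R}\Big[\Big(\sum_bA_bI_b\Big)^2\Big]-\pi\omega\sum_{bb'}A_bA_{b'}c_{bb'}(E)\Big|\le C\omega^{1+\gamma}\sum_bA_b^2 .$$

Finally, we insert $f(E_1)-f(E_2)=\int_{E_1}^{E_2}(-f')\,dE$ in Eq. (5). For each $E$ the variable $E_1$ ranges over an interval of length $\omega$, and Eq. (7) follows.

## IV. ANALYSIS OF THE MAGNETIC MOMENT

### The bulk coefficient

Current conservation implies $\sum_bd_bI_b=0$. This allows us to eliminate the origin from $m^2$:

$$\int d\nu_E\,m^2=-\frac12\sum_{bb'}c_{bb'}(E)\,d_bd_{b'}\,(\bar x_b-\bar x_{b'})^2 .\tag{22}$$

By Eq. (21), $\alpha_\Lambda\le C$.

To prove convergence, take two volumes that both contain the ball of radius $l$ around $x$. The resolvent identity and Eq. (3) show that their matrices $\Phi$ satisfy $\langle\|\Phi^{(1)}-\Phi^{(2)}\|^{1/4}\rangle\le Ce^{-cl}$. Up to an error $C/K$, the coefficient $c_{bb'}$ is given by Eq. (14) with $F=J_bJ_{b'}[r]_K$. That integrand is continuous in $\Phi$ and bounded by $CKY$, which is uniformly integrable by Eq. (16). Hence $c_{bb'}$ converges as $l\to\infty$. Translation invariance and Eqs. (21) and (22) then give $\alpha_\Lambda\to\alpha$.

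For positivity we exhibit a current-carrying doublet on a small ring $\Gamma$ in the $(1,2)$ plane. If $R\ge\sqrt2$, take a triangle that is half of a unit square; otherwise take the unit square. In both cases the only bonds within $\Gamma$ are its sides. Number the sites cyclically, let $b=(1,2)$, and fix nonzero overlaps at which their densities are positive. Choose

$$\epsilon_3=\frac{J_{13}J_{23}}{J_{12}}\quad\text{(triangle)},\qquad \epsilon_3\epsilon_4=J_{34}^2-\frac{J_{14}J_{34}J_{23}}{J_{12}},\quad\epsilon_3+\epsilon_4\ne0\quad\text{(square)}.$$

For the isolated ring these choices give $S_{12}(0)=J_{12}$ and $N_{12}(0)\ne0$. Setting $X=S(0)$ produces a doublet at $E=0$ with $w_b\ne0$. Its moment is $\pm I_b$ times the area of the ring, and so is nonzero. The chosen values do not depend on $W$, and $g$ is positive at all of them when $W$ is large.

To embed the ring in $\Lambda$, let $G''$ be the resolvent of $\Lambda\setminus\Gamma$, and put

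$$\zeta(E)=\sum_{z'\text{ bonded to }\Gamma}\;\sum_z(1+|z-x|)\,|G''(z,z';E)| .$$

Let $\Omega_b$ be the event that the parameters of the ring, other than $X$, lie within $\delta$ of the chosen values, and that $\zeta(E_1),\zeta(E_2)\le\delta$. The variable $\zeta$ is independent of the parameters of the ring, and by Eq. (3) it tends to zero in probability as $W\to\infty$, uniformly in $\Lambda$. So for fixed $\delta$ and large $W$, the event $\Omega_b$ has probability at least $c$.

On $\Omega_b$, eliminating the outer sites adds a self-energy $O(\delta)$ to the ring. If also $|E_i|\le\delta$, then $\Phi(E_i)$ differs from its value for the isolated ring by $O(\delta)$ in the norm $\sum_z(1+|z-x|)|\Phi_z|$. In a gauge centered at $x$, the same is then true of $S$, $N$, $D/\omega$ and

$$m_i=\sum_{b'}A_{b'}J_{b'}\,\Phi_{x'}(E_i)\wedge\Phi_{y'}(E_i).\tag{23}$$

Take $E_1=E_2=E$, for which $m=\pm m_1w_b$. For a small fixed $\delta$, Eq. (14) gives $\int d\nu_E\,w_b^2m^2\ge c$ whenever $|E|\le\delta$. Sum over the translates of $\Gamma$ in a cube, and use $\sum_bw_b^2\le1$. This proves $\alpha>0$ and completes the proof of the Theorem.

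For a cube of $L^d$ sites, Eq. (7) now reads

$$\mathrm{Im}\,\chi(\omega)=\omega^2\big[\alpha_\Lambda+O(L^2\omega^\gamma)\big].\tag{24}$$

A factor $L^2$ is to be expected in the correction, because the induced electric field grows with the size of the sample.

It is absent for a transverse wave, $A_b=d_be^{iq\bar x_b}$. Apply Eq. (7) to the real and imaginary parts of $A$, and expand $\cos q(\bar x_b-\bar x_{b'})$ with the help of Eqs. (21) and (22). For the conductivity $\mathrm{Re}\,\sigma_\perp=K_A/(\omega|\Lambda|)$ this gives, uniformly in $\Lambda$,

$$\mathrm{Re}\,\sigma_\perp(q,\omega)=\omega\big[\alpha_\Lambda q^2+O(q^4)+O(\omega^\gamma)\big].\tag{25}$$

At any small fixed $q\neq0$ the conductivity is therefore linear in the frequency, and Mott's law does not apply to it.

### The three-site cluster

For an isolated triangle of area $s$, the measure (6) can be evaluated in closed form. A doublet at $E=0$ means that $H$ has rank one. This fixes

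$$\epsilon_1=J_{12}J_{13}/J_{23},$$

and cyclically. The third eigenvector is the unit vector $\eta\propto(J_{23}^{-1},J_{13}^{-1},J_{12}^{-1})$, and $|w_{12}|=|\eta_3|$, and cyclically. The ring current is therefore

$$I^2=\big(J_{12}^{-2}+J_{23}^{-2}+J_{13}^{-2}\big)^{-1},\qquad m^2=s^2I^2 .$$

The Jacobian of $(H_{11},H_{22},H_{12})$ with respect to the three site energies has modulus

$$|w_{12}w_{23}w_{13}|=|\eta_1\eta_2\eta_3|=|I|^3/|J_{12}J_{23}J_{13}| .$$

Let $g_3=g(\epsilon_1)g(\epsilon_2)g(\epsilon_3)$, evaluated at the degeneracy. At $T=0$ we obtain

$$\lim_{\omega\to0}\frac{K_A}{\omega^2}=\pi^2s^2\Big\langle g_3\sqrt{J_{12}^2J_{23}^2+J_{23}^2J_{13}^2+J_{13}^2J_{12}^2}\,\Big\rangle,\tag{26}$$

the average being over the overlaps. This is of second order in $J$, but it is not a polynomial in the overlaps and cannot be produced by expanding in them.

### Phonon-assisted absorption

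We now use the circuit description of Ref. [3], with one-phonon rates and an independent bath at each site, but write it for the exact eigenstates. This is the usual rate-equation approximation [13]. It requires $\omega$ and the level widths to be small compared with the level separations involved, which here are of order $T$. The bounds that follow are exact within this approximation. We take $v^2{\cal D}(\varepsilon)\propto\varepsilon^p$ with $p>1$.

The flux changes $\psi_n$ into $\psi_n+i\phi\xi_n$, where $\xi_n$ is real and

$$(E_n-H)\xi_n={\cal J}\psi_n,\qquad{\cal J}_{xy}=-{\cal J}_{yx}=J_bA_b .$$

The phonon vertex $\psi_1(z)\psi_2(z)$ thereby acquires the phase $\phi\,[\xi_1/\psi_1-\xi_2/\psi_2](z)$, whose time derivative acts as an electromotive force. Thus each site $z$ provides a resistor between the two levels, with its own electromotive force. Its conductance is ${\cal G}\,\psi_1(z)^2\psi_2(z)^2$, where

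$${\cal G}=\frac{2\pi}{T}\,v^2{\cal D}(\varepsilon)\,[1+n_B(\varepsilon)]\,f(E_2)[1-f(E_1)],\qquad\varepsilon=E_2-E_1>0,$$

and $n_B$ is the Bose function.

These resistors are in parallel, and the induced chemical potentials add the same voltage to all of them. Minimizing the Joule heat over this voltage, separately for each pair of levels, gives a bound that does not require solving the network:

$$K_A^{\rm ph}\ge\omega\int_{E_1<E_2}dE_1dE_2\;{\cal G}\,{\cal R}[Q],\qquad Q=\min_t\sum_z\big(\xi_1\psi_2-\psi_1\xi_2+t\,\psi_1\psi_2\big)^2(z).\tag{27}$$

A change of gauge adds the same function to $\xi_1/\psi_1$ and $\xi_2/\psi_2$, up to constants, and so leaves $Q$ unchanged.

We keep only $-T\le E_1\le0$ and $T\le\varepsilon\le2T$, with $T\le\delta/2$, and work on the event $\Omega_b$. There $D>0$. Let $u_i\propto\hat u_i$ be normalized by $u_i^TDu_i=\varepsilon$. Equation (12) gives

$$u_1^TDu_2=0,\qquad S_1-X=-Du_2u_2^TD/\varepsilon,\qquad S_2-X=Du_1u_1^TD/\varepsilon .$$

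We may use $\psi_i=\Phi(E_i)u_i$, whose norms are $1+O(\delta)$. Multiply the equation for $\xi_i$ by $\Phi(E_i)^T$. By Eq. (9), the left side becomes $S_i-X$ acting on the block components of $\xi_i$. On the right side, $\Phi^T{\cal J}\Phi$ is the antisymmetric $2\times2$ matrix with entry $m_i$ of Eq. (23). Hence, on the two sites of $b$,

$$\xi_1=\frac{m_1(u_1\wedge u_2)}{\varepsilon}\,u_2+{\rm const}\cdot u_1,\qquad\xi_2=\frac{m_2(u_1\wedge u_2)}{\varepsilon}\,u_1+{\rm const}\cdot u_2 .$$

Retain just these two sites in $Q$. With products of vectors taken componentwise, the minimum over $t$ is

$$\frac{(u_1\wedge u_2)^2}{\varepsilon^2}\;\frac{\big[(m_1u_2^2-m_2u_1^2)\wedge(u_1u_2)\big]^2}{|u_1u_2|^2}.$$

Expanding the determinant gives the identity

$$(u_1^2-u_2^2)\wedge(u_1u_2)=(u_1\wedge u_2)\,\big[(D/\varepsilon)^{-1}\big]_{12}.$$

On $\Omega_b$ we have $m_1-m_2=O(\delta)$, while $m_1$, $u_1\wedge u_2$ and the last matrix element stay away from zero. For the matrix element this follows from $N_{12}(0)\ne0$. Therefore $Q\ge c/\varepsilon^2$ on the whole ellipse.

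The ellipse has weight $\int\rho_b\,d\tau\ge c\varepsilon$. The retained energy region has area $T^2$, and in it ${\cal G}\ge cv^2{\cal D}(T)/T$. Using Eq. (11) and ${\cal R}[Q]\ge\sum_b{\cal R}[w_b^2Q]$, we conclude that at low temperatures

$$\mathrm{Im}\,\chi^{\rm ph}\ge c\,\omega\,v^2{\cal D}(T).\tag{28}$$

This holds for every cube with $L\ge2$, so it is a local contribution and not an eddy-current effect. As $T\to0$ it exceeds the estimate (1) by the factor $T^{-2}/\ln^8(J_0/T)$.

For an isolated triangle the contribution of the doublets is explicit. As $\varepsilon\to0$ the third level stays at a finite distance, so that $\varepsilon\xi_1\to m\psi_2$ and $\varepsilon\xi_2\to m\psi_1$. Then $\varepsilon^2Q/m^2$ tends to the squared distance of the vector $\psi_1^2-\psi_2^2$ from the line spanned by $2\psi_1\psi_2$.

When the basis is rotated through $\theta$, these two vectors are rotated into each other through $2\theta$. The average of the squared distance over $\theta$ therefore equals the area that they span. This area is $2(\sum_{z<z'}\Pi_{zz'}^2w_{zz'}^2)^{1/2}=2\sqrt3\,|\eta_1\eta_2\eta_3|$, where $\Pi=1-\eta\eta^T$ projects on the doublet. The factor $|\eta_1\eta_2\eta_3|$ cancels the Jacobian. Scaling the energies by $T$ in Eq. (27) and applying Fatou's lemma, we find as $T\to0$

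$$\frac{K_A^{\rm ph}}{\omega}\ge[1-o(1)]\;4\sqrt3\,\pi^2s^2\Big\langle\frac{g_3}{J_{12}^{-2}+J_{23}^{-2}+J_{13}^{-2}}\Big\rangle\int_0^\infty\frac{d\varepsilon}{T}\,v^2{\cal D}(\varepsilon)\,n_B(1+n_B).\tag{29}$$

The overlaps combine in series, like the admittances of Ref. [3]. Putting $J\sim T$, which is the limit of validity of the expansion used there, reproduces the power of $T$ in Eq. (1). Equation (29) shows that the absorption continues to grow as $J^2$ when $J\gg T$. The strongly coupled triangles therefore outweigh those counted in Eq. (1).

## V. CONCLUDING REMARKS

The low-frequency phononless magnetic absorption of strongly localized electrons has been reduced to one quantity, the mean square moment of the degenerate doublets. One power of $\omega$ in Eq. (24) comes from the Fermi factors. The other comes from the repulsion of current-carrying levels, Eq. (20), which persists in an arbitrarily large insulator. The result (25) concerns the quantity that is probed by magnetic noise spectroscopy [14].

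The scope of the results is as follows. The proof uses the independent randomness of the overlaps, and does not cover fixed overlaps or the random site positions of Ref. [3]. The exponent $\gamma$ has not been optimized, and at $q=0$ Eq. (25) is weaker than the bound of Ref. [5]. Equation (26) is exact for a cluster, but we have not proved that triangles give the leading term of $\alpha$ at large $W$. The phonon-assisted results are lower bounds within the rate equations. Electron interactions are neglected, and there is no static magnetic field.

## APPENDIX: ESTIMATES UNIFORM IN THE SIZE OF THE SAMPLE

**Proof of Eq. (15).** Since $\rho_b\le Ch$, it suffices to bound $\int h\,d\tau$. Suppose first that $\|S_1\|,\|S_2\|\le4$, and put $\sigma=|\det D|^{1/2}$. On an ellipse the integral is at most $\pi\sigma$.

On the hyperbola (13) we have $|k|^2\ge|k\wedge k'|=\sigma$, so that $\|X\|\ge\sigma e^{|t|}/2-4$. Since $h(X)\le\min(1,\|X\|^{-1})$, the integral is at most $C\sigma(1+|\ln\sigma|)\le C_a\sigma^{1-a}$. For these bounded $S_i$, the ratio $\Delta/\sigma^2$ lies between two positive constants. This proves the first inequality of Eq. (15), and $\Delta\le C$, in the bounded case.

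The general case is reduced to this one by the standard fractional linear map of symmetric matrices,

$$\tilde X=(X\cos\varphi+\sin\varphi)\,U_X^{-1},\qquad U_X=\cos\varphi-X\sin\varphi .$$

Direct multiplication gives

$$\tilde X-\tilde S=U_X^{-1}(X-S)U_S^{-1},\qquad h(\tilde X)=h(X)\,|\det U_X|,\qquad d\tilde X=|\det U_X|^{-3}dX .$$

All the determinants cancel in $h\,d\tau$ and in $\Delta$, so both are invariant.

The map sends an eigenvalue $\tan\vartheta$ to $\tan(\vartheta+\varphi)$. The matrices $S_1,S_2$ have four eigenvalues in all. Hence, for a set of $\varphi$ of positive measure, all four shifted angles are at least $\pi/10$ away from $\pi/2$ modulo $\pi$, and then $\|\tilde S_i\|\le4$. Each $X$ makes $U_X$ singular for at most two values of $\varphi$ modulo $\pi$. We can therefore also choose $\varphi$ so that $U_X$ is invertible $\tau$-almost everywhere. This completes the reduction.

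The remaining inequality follows from Eq. (9) and the Cauchy–Binet and Schwarz inequalities, which give $|\det D|\le\omega^2[\det N(E_1)\det N(E_2)]^{1/2}$.

**Proof of Eq. (16).** By the Cauchy–Binet formula,

$$Y\le\sum_{z<z'}Y_{zz'},\qquad Y_{zz'}=h(S)\,|\Phi_z\wedge\Phi_{z'}| .$$

Replace the block $X$ by $-i$ times the unit matrix, and call the resulting resolvent $\tilde G$. Its two columns on $b$ are $\Phi(S+i)^{-1}$. Since $|\det(S+i)|^{-1}=h(S)$, the quantity $Y_{zz'}$ is the modulus of the minor of $\tilde G$ with rows $z,z'$ and columns $x,y$. If $P_b$ projects on the block, the resolvent identity gives $-\mathrm{Im}\,\tilde G=\tilde GP_b\tilde G^\dagger$. Hence $Y_{zz'}^2$ is the determinant of $-\mathrm{Im}\,\tilde G$ restricted to $\{z,z'\}$.

We use Minami's lemma [6] in the form of Ref. [15], Lemma 2. For an $n\times n$ matrix $V$ with $\mathrm{Im}\,V>0$ it states that

$$\int d\epsilon_1\cdots d\epsilon_n\,\det\mathrm{Im}\,[\mathrm{diag}(\epsilon_1,\dots,\epsilon_n)-V]^{-1}\le\pi^n .$$

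If $\mathrm{Im}\,V\ge0$ is singular, the integrand vanishes almost everywhere.

For $z,z'\notin b$, the restriction of $-\tilde G$ to $\{z,z'\}$ has the form $[\mathrm{diag}(\epsilon_z,\epsilon_{z'})-V]^{-1}$, with $V$ independent of these two energies. Thus $\langle Y_{zz'}^2\rangle\le\pi^2\|g\|_\infty^2$. For $z\in b$ and $z'\notin b$, the bound $\|(S+i)^{-1}\|\le1$ gives $Y_{zz'}^2\le-\mathrm{Im}\,\tilde G(z',z')$, and the case $n=1$ applies. Finally, $Y_{xy}=h(S)\le1$. So $\langle Y_{zz'}^2\rangle\le C$ in all cases.

On the other hand, Eq. (3) gives $\langle|\Phi_z|^{1/2}\rangle\le Ce^{-\kappa|z-x|}$, and therefore

$$\langle Y_{zz'}^{1/4}\rangle\le Ce^{-\kappa(|z-x|+|z'-x|)/2}.$$

Hölder's inequality between the exponents $1/4$ and $2$ yields

$$\langle Y_{zz'}^{3/2}\rangle\le Ce^{-\kappa(|z-x|+|z'-x|)/7}.$$

Minkowski's inequality for the sum over $z,z'$ proves Eq. (16).

**Proof of Eq. (17).** The overlaps and the spectrum are bounded, so it suffices to estimate ${\cal R}[w_b^2|r|]$ for bounded energies. By Eq. (15), $\int\rho_b\,d\tau\le C$ for every bond. The region $|r|>K$ therefore contributes at most ${\cal R}[w_{b'}^2]/K\le C/K$.

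For the region $|r|\le K$, consider the conditions

$$\|S_i\|\le e^{\kappa\ell/3},\qquad|\Phi_{x'}(E_i)|,\,|\Phi_{y'}(E_i)|\le e^{-\kappa\ell},\qquad|\det D|\ge e^{-\kappa\ell/3}.$$

If all of them hold, then on the support of $\rho_b$ Eq. (10) gives $(\hat u_1\wedge\hat u_2)^2\ge ce^{-\kappa\ell}$. Equation (19) then gives $|r|\le Ce^{-3\kappa\ell/2}$.

By Eq. (3) and Markov's inequality, the first two conditions fail with probability at most $Ce^{-\kappa\ell/6}$. If the third fails, Eq. (15) with $a=\frac12$ and $\Delta\le|\det D|$ gives $\int\rho_b\,d\tau\le Ce^{-\kappa\ell/12}$. Altogether,

$${\cal R}\big[w_b^2|r|\big]\le C\big(K^{-1}+e^{-3\kappa\ell/2}+Ke^{-\kappa\ell/12}\big),$$

and the choice $K=e^{\kappa\ell/24}$ proves Eq. (17).

## REFERENCES

[1] T. Holstein, Phys. Rev. **124**, 1329 (1961).

[2] O. Entin-Wohlman, Y. Imry, A. G. Aronov, and Y. Levinson, Phys. Rev. B **51**, 11584 (1995).

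[3] Y. Galperin and O. Entin-Wohlman, Phys. Rev. B **54**, 9346 (1996); arXiv:cond-mat/9605017.

[4] N. F. Mott, Philos. Mag. **22**, 7 (1970); W. Kirsch, O. Lenoble, and L. Pastur, J. Phys. A **36**, 12157 (2003).

[5] A. Klein, O. Lenoble, and P. Müller, Ann. Math. **166**, 549 (2007).

[6] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[7] L. P. Gor'kov and G. M. Eliashberg, Sov. Phys. JETP **21**, 940 (1965).

[8] M. Goldstein and R. Berkovits, Phys. Rev. B **69**, 035323 (2004).

[9] B. Murzaliev, arXiv:2610.25555 (2026).

[10] M. Aizenman and S. Warzel, J. Phys. A **42**, 045201 (2009).

[11] J. von Neumann and E. Wigner, Phys. Z. **30**, 467 (1929); M. V. Berry and M. Wilkinson, Proc. R. Soc. London A **392**, 15 (1984); M. Wilkinson and E. J. Austin, Phys. Rev. A **47**, 2601 (1993). Degeneracy imposes two conditions, and fixing the energy imposes a third.

[12] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993). The bound is applied at fixed overlaps, and depends only on their range and maximal size.

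[13] A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960).

[14] K. Agarwal *et al.*, Phys. Rev. B **95**, 155107 (2017).

[15] G. M. Graf and A. Vaghi, Lett. Math. Phys. **79**, 17 (2007); arXiv:math-ph/0604033.
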